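\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Bounding stable genera by homology]{Bounding the stable genera of Heegaard splittings by homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johnson's theorem that for each $k>1$ some closed 3-manifold has Heegaard splittings of genera $2k-1$ and $2k$ with stable genus exactly $3k-1$. The lower bound comes from a rank count in mod 2 homology and the connectedness of an open subset of the plane. The same argument produces arbitrarily many non-isotopic stabilized splittings of one genus.
\end{abstract}

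\maketitle

\section{Introduction}

A \textit{Heegaard splitting} $(\Sigma,H^-,H^+)$ presents a closed, connected, orientable 3-manifold $M$ as the union of two handlebodies that meet along their common boundary $\Sigma$. Splittings are \textit{isotopic} when their surfaces are; the isotopy may exchange the sides. A \textit{stabilization} is obtained by adding unknotted handles to $\Sigma$, each of which attaches a one-handle to both sides. By the theorem of Reidemeister~\cite{reid} and Singer~\cite{sing}, any two splittings of $M$ have isotopic stabilizations. The least genus at which this happens is their \textit{stable genus}. We give a new proof of the main theorem of~\cite{johnson}:

\begin{Thm}[Johnson]
\label{mainthm}
For each integer $k>1$, some closed 3-manifold has a pair of Heegaard splittings of genera $2k-1$ and $2k$ whose stable genus equals $3k-1$.
\end{Thm}

Both the upper and the lower bound are proved in Section~\ref{thm1sect}.

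Hass, Thompson and Thurston~\cite{htt} used hyperbolic geometry to show that many stabilizations may be needed to exchange the sides of a splitting. Bachman~\cite{bachman} obtained large stable genus from topologically minimal surfaces. The closest arguments to ours are those of Johnson~\cite{flipping,johnson} and their adaptation to connected sums by Takao~\cite{takao}. We use special cases of Johnson's manifolds, and we keep his strategy, which goes back to~\cite{htt}: record the order in which the two sides of a splitting occupy a fixed product region, and show that an isotopy can reverse this order only if the genus is large.

Two changes shorten the argument. First, we choose the gluing maps to act trivially on mod 2 homology. The bound $3k-1$ then follows from one intersection number (Lemma~\ref{ranklem}). This replaces compressing the surface, recognizing it as an amalgamation and computing the Heegaard genera of the pieces. Second, our curve complex estimate (Lemma~\ref{levellem}) is crude enough to apply to \textit{every} surface in a generic two-parameter family. Thus there are no exceptional parameters to analyze, and connectedness replaces stable maps, the Rubinstein--Scharlemann graphic~\cite{rs} and the transitions of the graphic under isotopy. In exchange, the examples are more special than Johnson's: besides the condition on homology, we ask for Hempel distance $300k$ where he needs only more than $6k$.

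The argument also gives the second theorem of~\cite{johnson}, although our examples for it are connected sums and his are irreducible.

\begin{Thm}[Johnson]
\label{mainthm2}
For each $n\geq 1$, some closed 3-manifold has $n$ pairwise non-isotopic stabilized Heegaard splittings of equal genus.
\end{Thm}

We deduce this in Section~\ref{thm2sect}. Beyond textbook topology, we quote four results, each stated where it is used: Hempel's bound on distance by intersection number, his construction of high distance splittings, Casson and Gordon's form of Haken's Lemma and, for the upper bound only, the classification of splittings of a handlebody.

We work in the smooth category. Homology has coefficients in $\mathbf{Z}/2$, and $b(X)=\dim H_1(X)$.

\section{Sweep-outs and tame surfaces}
\label{sweepsect}

\begin{Def}
A \textit{block} in $M$ is a submanifold $Y=V\cup_S W$, where $V$ is a handlebody of genus $k\geq 2$ with boundary $S$, and $W$ is a collar of the torus $\partial Y$ with $k-1$ one-handles attached. We require $\partial Y$ to be incompressible in the closure of $M\setminus Y$.
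\end{Def}

Fix a block until the end of Section~\ref{isosect}. Let $d$ be the distance in the curve complex of $S$, that is, the path metric on isotopy classes of essential simple loops in which distinct classes with disjoint representatives are adjacent. Let $\cV$ and $\cW$ be the sets of classes that bound disks in $V$ and in $W$. The \textit{Hempel distance} is $d(S)=d(\cV,\cW)$. By van Kampen's Theorem, $\pi_1(W)$ injects into the fundamental group of the side of $S$ containing $W$. Dehn's Lemma therefore gives:
\begin{itemize}
\item[$(*)$] An essential simple loop in $S$ that is null-homotopic in one of the two sides of $S$ in $M$ belongs to $\cV\cup\cW$.
\end{itemize}

Take a spine $\Gamma_V$ of $V$ that is a wedge of $k$ circles. Take a spine $\partial Y\cup\Gamma_W$ of $W$, where $\Gamma_W$ is a wedge of $k-1$ circles with an edge from the wedge point to $\partial Y$. Each edge of either graph is dual to an essential disk. Arrange that at each wedge point three ends of edges have linearly independent tangent vectors. Then \textit{no smooth surface contains $\Gamma_V$ or $\Gamma_W$}.

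The complement in $Y$ of the spines is a product $\Omega=S\times\R$, with $S=S\times\{0\}$ and $\Gamma_V$ at the negative end. Embed $M$ in a Euclidean space and reparametrize $\R$ so that the vertical lines $\{x\}\times\R$ have speed at most one. Let $f_0:\Omega\to\R$ be the projection and let $P$ be the space of polynomials of degree at most seven on the Euclidean space.

By a \textit{sweep-out} we mean a function $f=f_0+p$ on $\Omega$, where $p\in P$ is small enough that $f$ has derivative at least $\frac12$ along vertical lines. We identify each \textit{level} $S_t=f^{-1}(t)$ with $S$ by vertical projection.

\begin{Def}
A closed surface $\Sigma\subset M$ is \textit{tame} for $f$ if the restriction of $f$ to $\Sigma\cap\Omega$ has at most three critical points in each level, and its Hessian has rank at least one at each of them.
\end{Def}

\begin{Lem}
\label{tamelem}
Let $\iota_q:\Sigma\to M$, $q\in\R^2$, be a smooth family of embeddings of a closed surface. For almost every small $p\in P$, all the surfaces $\iota_q(\Sigma)$ are tame for $f_0+p$.
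\end{Lem}

\begin{proof}
This is the usual transversality count. Polynomials in $P$ can have arbitrary 1-jets at any four distinct points. So, given $q$ and four distinct points of $\iota_q^{-1}(\Omega)$, asking that the points be critical with equal values imposes $8+3=11$ independent affine conditions on $p$. The choice of $q$ and the points has $2+8=10$ parameters. Likewise, asking that one point be critical with zero Hessian imposes $5$ independent conditions, against $2+2=4$ parameters. In each case the bad polynomials form a smooth image of a manifold of dimension $\dim P-1$, so they have measure zero.
\end{proof}

\section{Labeling the levels}
\label{labelsect}

Let $(\Sigma,H^-,H^+)$ be a Heegaard splitting of $M$ of genus $g\geq 1$. The following is a homological version of Johnson's ``mostly above'' and ``mostly below''~\cite{flipping}.

\begin{Def}
A subset of $M$ with interior $O$ \textit{holds} the level $S_t$ if the map $H_1(O\cap S_t)\to H_1(S_t)$ is onto.
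\end{Def}

We will use three properties of this notion.
\begin{enumerate}
\item[(a)] No level is held by both $H^-$ and $H^+$, since the intersection form of $S$ is non-zero.
\item[(b)] Holding $S_t$ is witnessed by finitely many loops in $O$. It therefore persists when the set moves slightly. It also persists when $p$ changes slightly, since the loops can slide vertically.
\item[(c)] A finite graph meets almost every level in a finite set. Such a level is held by the complement of any sufficiently small neighborhood of the graph.
\end{enumerate}

\begin{Lem}
\label{ranklem}
Let $t_1<t_2<t_3$. If one side of $\Sigma$ holds $S_{t_1}$ and $S_{t_3}$ and the other holds $S_{t_2}$, then $g\geq b(M)+k$.
\end{Lem}

\begin{proof}
Say $H^+$ holds $S_{t_2}$. Representing a basis of $H_1(S)$ by cycles in $S_{t_2}\cap\operatorname{int}H^+$ defines a linear map $j:H_1(S)\to H_1(H^+)$.

We claim that $j$ is injective. Given $x\neq 0$, choose $y\in H_1(S)$ with $x\cdot y=1$, and represent $y$ by cycles $y_i\subset S_{t_i}\cap\operatorname{int}H^-$ for $i=1,3$. Adding a 2-chain in $S_{t_3}$ to the vertical chain $y_1\times[t_1,t_3]$ gives a chain $Z$ with boundary $y_1+y_3$. Our cycle for $x$ has intersection number $x\cdot y=1$ with $Z$. Since $\partial Z$ misses $H^+$, this cycle cannot bound in $H^+$.

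The kernel of $H_1(S)\to H_1(V)$ has dimension $k$, and $j$ embeds it in the kernel of the surjection $H_1(H^+)\to H_1(M)$. Hence $g=b(H^+)\geq b(M)+k$.
\end{proof}

\section{Finding a labeled level}

The next lemma is a variant, with a worse constant, of the estimates of Hartshorn~\cite{hartshorn}, Bachman and Schleimer~\cite{bs}, Scharlemann and Tomova~\cite{tomova} and Johnson~\cite{johnson}. We will use Hempel's inequality~\cite[Lemma 2.1]{hempel}: essential simple loops with geometric intersection number $i>0$ are at distance at most $2+2\log_2 i$.

\begin{Lem}
\label{levellem}
If $\Sigma$ is tame and $d(S)\geq 100g$, then $H^-$ or $H^+$ holds some level.
\end{Lem}

\begin{proof}
Call $t$ \textit{regular} if $S_t$ is transverse to $\Sigma$. Suppose that for some regular $t$, every loop of $\Sigma\cap S_t$ bounds a disk in $S_t$. The complement of these disks is connected, misses $\Sigma$ and carries $H_1(S_t)$, so one side holds $S_t$. We may therefore assume, for contradiction, that for every regular $t$ some loop $c_t\subset\Sigma\cap S_t$ is essential in $S_t$. Put $\delta(t)=d(\cV,c_t)$.

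\smallskip
\textit{Step 1: There are regular $t_-,t_+$ with $\delta(t_-)\leq 1$ and $\delta(t_+)\geq d(S)-1$.}
Since $\Sigma$ does not contain $\Gamma_V$, it misses a small disk $\Delta$ that crosses an edge of $\Gamma_V$ at a point $z$. Choose a regular $t_-<\min f|_{\partial\Delta}$ with $S_{t_-}$ transverse to $\Delta$. As $f$ tends to $-\infty$ at $z$, some loop of $\Delta\cap S_{t_-}$ encloses $z$. This loop is homotopic in $\Omega$ to $\partial\Delta$, so it lies in $\cV$, and it is disjoint from $c_{t_-}$. The same argument at $\Gamma_W$ gives a regular $t_+$ with $d(c_{t_+},\cW)\leq 1$.

\smallskip
\textit{Step 2: Every $t\in\R$ has a neighborhood in which all regular $t',t''$ satisfy $d(c_{t'},c_{t''})\leq 10$.}
Near each of its tangencies with $S_t$, the surface $\Sigma$ is a graph $f=u(x,y)$ over a chart of $S$ centered at the tangency. By tameness we can choose the chart so that $u_{xx}$ is nowhere zero. Take a small rectangle $[-\epsilon,\epsilon]\times[-\eta,\eta]$. On each of the sides $y=\pm\eta$, the function $u$ takes each value at most twice. We have $u(\pm\epsilon,0)\neq t$, so for small $\eta$ the sides $x=\pm\epsilon$ miss $u^{-1}(t)$. By Sard's Theorem we can also choose $\eta$ so that the boundary of the rectangle is transverse to $u^{-1}(t)$.

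This gives at most three disjoint rectangles. Outside them, $\Sigma\cap S_{t'}$ varies by an isotopy for $t'$ near $t$. So after an isotopy preserving the rectangles, $c_{t'}$ and $c_{t''}$ are disjoint outside the rectangles. Each of the two loops meets each rectangle in at most two arcs, and we can straighten these so that any two arcs cross at most once. The loops then meet at most $3\cdot 4=12$ times, and Hempel's inequality applies.

\smallskip
\textit{Step 3: The surface $\Sigma$ contains too many disjoint loops.}
Regular values are dense. By Step 2 and compactness, there is a finite sequence of them from $t_-$ to $t_+$ along which $\delta$ changes by at most $10$ at a time. By Step 1 we can thus find regular $t_1,\dots,t_{3g}$ with
\[
20i\leq\delta(t_i)\leq 20i+10 .
\]
Call a loop of $\Sigma\cap S_{t_i}$ \textit{marked} if it is essential in $S_{t_i}$. Its distance from $\cV$ lies between $20i-1$ and $20i+11<d(S)$. So no marked loop is in $\cV\cup\cW$, and marked loops in different levels are not homotopic in $S$. The chosen levels cut $M$ into \textit{regions}, namely products and a copy of each side of $S$. By $(*)$, no marked loop is null-homotopic in a region. Also, no two marked loops in different levels are homotopic in a region, since that region would be a product.

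Suppose $Q\subset\Sigma$ is either a disk bounded by a marked loop or an annulus bounded by marked loops in different levels, and has no marked loop in its interior. Cut $Q$ along the chosen levels and take the piece containing a given component $c$ of $\partial Q$. This piece is planar and lies in one region. Its unmarked boundary loops can be capped off by disks in the boundary of that region. The result is a null-homotopy of $c$ or a homotopy from $c$ to the other component of $\partial Q$. Both were excluded above, so there is no such $Q$.

It follows that no marked loop bounds a disk in $\Sigma$, for an innermost one would give such a $Q$. Nor do $c_{t_i}$ and $c_{t_j}$ cobound an annulus in $\Sigma$ for $i\neq j$: all marked loops in the annulus would be parallel to its boundary, and two consecutive ones would lie in different levels. Hence the loops $c_{t_i}$ are $3g$ disjoint, essential, pairwise non-parallel loops in a surface of genus $g$, which is impossible.
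\end{proof}

\section{Isotopies of Heegaard surfaces}
\label{isosect}

\begin{Def}
A handlebody in $M$ \textit{extends} $V$ if it is isotopic to the result of attaching one-handles to $V$.
\end{Def}

If a side of a splitting extends $V$, then so does the corresponding side of every stabilization.

\begin{Lem}
\label{bothlem}
If $H^-$ and $H^+$ both extend $V$, then
\[
g\geq\min\{\,b(M)+k,\ d(S)/100\,\}.
\]
\end{Lem}

\begin{proof}
Assume $d(S)\geq 100g$. Call a position of the splitting \textit{positive} if $H^-$ holds a level lower than some level held by $H^+$. Call it \textit{negative} if $H^+$ holds a level lower than some level held by $H^-$.

Start with the sweep-out $f_0$. We can isotope $H^-$ to be $V$ together with an arbitrarily thin neighborhood of some arcs. Then $H^-$ holds every $S_t$ with $t<0$, and by (c) we can arrange that $H^+$ holds some $S_t$ with $t>0$. This position is positive. In the same way, the hypothesis on $H^+$ gives a negative position. So there is a smooth family of diffeomorphisms $\phi_r$ of $M$, $r\in\R$, such that $\phi_0$ puts the splitting in a positive position and $\phi_1$ puts it in a negative one.

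Remove a spine from each of $H^-$ and $H^+$, and identify the rest of $M$ with $\Sigma\times\R$, so that $\Sigma=\Sigma\times\{0\}$ and $H^-$ is on the negative side. Let $H^\pm_{r,s}$ be the corresponding sides of $\phi_r(\Sigma\times\{s\})$. By Lemma~\ref{tamelem} and (b), we can replace $f_0$ by a sweep-out for which all these surfaces are tame, while $(r,s)=(0,0)$ is still positive and $(1,0)$ is still negative. Define
\[
U^\pm=\{(r,s)\in\R^2 : H^\pm_{r,s}\text{ holds some level}\}.
\]
These sets are open by (b), and they cover $\R^2$ by Lemma~\ref{levellem}.

Fix $r$. As $s$ increases, $H^-_{r,s}$ grows and exhausts the complement of a graph. By (c), the values of $s$ with $(r,s)\in U^-$ form a non-empty interval $(\alpha,\infty)$. Similarly, those with $(r,s)\in U^+$ form a non-empty interval $(-\infty,\beta)$. These intervals cover $\R$, so $\alpha<\beta$. Thus the open set $U=U^-\cap U^+$ meets every line $\{r\}\times\R$ in a non-empty interval. It follows that $U$ is connected, since a partition of $U$ into two open sets would project to such a partition of $\R$.

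By (a), every point of $U$ is positive or negative. Both conditions are open and both occur, so some point satisfies both. At that point, the negative side holds levels $S_a,S_{a'}$ and the positive side holds levels $S_c,S_{c'}$, with $a<c$ and $c'<a'$. Since $a\neq c'$, either $a<c'<a'$ or $c'<a<c$. Lemma~\ref{ranklem} now gives $g\geq b(M)+k$.
\end{proof}

\section{The Proof of Theorem~\ref{mainthm}}
\label{thm1sect}

\begin{Lem}
\label{examplelem}
For all $k\geq 2$ and $L\geq 2$, there is a closed 3-manifold $M$ with $b(M)\geq 2k-1$ that is the union of two blocks $Y_1,Y_2$ along their boundary torus, each of genus $k$ and Hempel distance at least $L$.
\end{Lem}

\begin{proof}
Let $V$ be a genus $k$ handlebody with boundary $S$. Hempel showed that there is a homeomorphism $\psi$ of $S$ with $d(\cV,\psi^m(\cV))\to\infty$ as $m\to\infty$ (\cite[proof of Theorem 2.7]{hempel}; see also~\cite[Theorem 1.1]{as}). Choose $m$ so that this distance is at least $L$ and $\psi^m$ acts trivially on the finite group $H_1(S)$. Glue a second copy $V'$ of $V$ to $V$ by $\psi^m$. The two handlebodies kill the same subspace of $H_1(S)$, so $b(V\cup V')=k$.

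Regard $V'$ as a solid torus with $k-1$ one-handles, and remove an open neighborhood of the core of the solid torus. This leaves a manifold $Y=V\cup_S W$ with $d(S)\geq L$, because $W\subset V'$. Also $b(Y)\geq k$, because $H_1(Y)$ maps onto $H_1(V\cup V')$. By Casson and Gordon's form of Haken's Lemma~\cite[Lemma 1.1]{cg}, a compressing disk for $\partial Y$ would force $d(S)\leq 1$. So $\partial Y$ is incompressible in $Y$.

Let $M=Y_1\cup Y_2$ be the double of $Y$. Both halves are blocks. By Poincar\'e duality the map $H_1(\partial Y)\to H_1(Y)$ has rank one, and hence so does the diagonal map $H_1(\partial Y)\to H_1(Y_1)\oplus H_1(Y_2)$. The cokernel of the latter is $H_1(M)$, so $b(M)\geq 2k-1$.
\end{proof}

We now describe three Heegaard splittings of this manifold. Write $Y_i=V_i\cup W_i$ and
\[
W_1\cup W_2=(T\times[1,2])\cup h_1\cup h_2,
\]
where $T$ is a torus and $h_i\subset W_i$ consists of $k-1$ one-handles attached to $T\times\{i\}$. Let $D\subset T$ be the union of the attaching disks of $h_1$. Choose the product structure so that $D$ misses the attaching disks of $h_2$, and choose a disk $E\subset T$ that misses all the attaching disks. Split $V_1$ into a boundary collar $C$ and a smaller copy $V_1'$ of itself.

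The set $h=h_1\cup(D\times[1,2])$ consists of $k-1$ one-handles attached to $V_2$. Prolonging $E\times[1,2]$ vertically through $C$ gives a one-handle $e$ joining $V_2$ to $V_1'$. Thus
\[
A=V_2\cup h,\qquad B=V_2\cup e\cup V_1',\qquad G=A\cup B
\]
are handlebodies of genera $2k-1$, $2k$ and $3k-1$. Denote the closures of their complements by $A^*$, $B^*$ and $G^*$.

\begin{Lem}
\label{splittingslem}
The surfaces $\partial A$ and $\partial B$ are Heegaard surfaces, and $\partial G$ is a stabilization of both. Moreover, $A$ extends $V_2$, $A^*$ extends $V_1$, and $B$ extends both $V_1$ and $V_2$.
\end{Lem}

\begin{proof}
With closures understood,
\begin{align*}
A^*&=V_1\cup\big((T\setminus D)\times[1,2]\big)\cup h_2,\\
G^*&=(C\setminus e)\cup\big((T\setminus(D\cup E))\times[1,2]\big)\cup h_2,\\
B^*&=\big((T\setminus E)\times[1,2]\big)\cup h_1\cup h_2\cup(C\setminus e).
\end{align*}
The first term in each line is a handlebody, being either $V_1$ or the product of a once-punctured surface with an interval. Each later term is either a collection of one-handles or a product glued on along exactly one of its ends. Adding such a product does not change the isotopy class. So all three sets are handlebodies, and $A^*$ extends $V_1$. The other claims about extension follow from the definitions of $A$ and $B$.

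The handlebody $G$ is obtained, up to isotopy, by attaching one-handles to $A$. So $\partial G$, pushed slightly into $G^*$, is a Heegaard surface for the handlebody $A^*$. Every Heegaard surface of a handlebody is a stabilization of the boundary parallel one~\cite[Corollary 2.12]{st}, so $\partial G$ is a stabilization of $\partial A$. The same reasoning applies with $B$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $M$ from Lemma~\ref{examplelem} with $L=300k$. By Lemma~\ref{splittingslem}, the Heegaard surfaces $\partial A$ and $\partial B$, of genera $2k-1$ and $2k$, have stable genus at most $3k-1$.

Let $(\Sigma,H^-,H^+)$ be any common stabilization, of genus $g$. Because it is a stabilization of $\partial B$, one side, say $H^-$, extends both $V_1$ and $V_2$. Because it is a stabilization of $\partial A$, each side extends at least one of them. Say $H^+$ extends $V_i$. Then both sides extend $V_i$, and Lemma~\ref{bothlem} for the block $Y_i$ gives
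\[
g\geq\min\{(2k-1)+k,\ 3k\}=3k-1 . \qedhere
\]
\end{proof}

\section{The Proof of Theorem~\ref{mainthm2}}
\label{thm2sect}

As in~\cite{takao}, we use the two ways of matching sides in a connected sum.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Take $M$ from Lemma~\ref{examplelem} with $k=2$ and $L=100(3n+2)$. Choose a small ball in the interior of $Y_1$ that meets $\partial A$ in an equatorial disk. Use it to sum $n$ copies of $M$ onto $S^3$, and call the result $M_n$. Then $b(M_n)\geq 3n$, and the copies of $Y_2$ are blocks in $M_n$.

Sum the copies of $\partial A$ with the genus zero Heegaard surface of $S^3$. A rotation of a summing sphere exchanges its hemispheres, so each copy of $A$ can be joined to either side. For each $I\subset\{1,\dots,n\}$ containing $1$, we obtain a genus $3n$ splitting of $M_n$ in which the $i$th copy of $V_2$ is extended by $H^-$ if $i\in I$ and by $H^+$ if $i\notin I$.

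Suppose the splittings for $I\neq J$ have isotopic stabilizations. If the isotopy exchanges the labels of the sides, then both sides extend the first copy of $V_2$. If it preserves them, then both sides extend the $i$th copy, for any $i$ in exactly one of $I$ and $J$. In either case the genus is at least $3n+2$ by Lemma~\ref{bothlem}. Stabilizing each splitting once therefore gives $2^{n-1}\geq n$ pairwise non-isotopic stabilized splittings of genus $3n+1$.
\end{proof}

\end{document}
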